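\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uH}{\underline{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Special modules in arbitrary dimension]
{Special modules over positively based algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kildetoft-Mazorchuk classification of special modules to
infinite dimensional positively based algebras. A special module is determined
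by the growth of the basis on it and, under a finiteness condition which is
automatic in finite dimension, by a two-sided cell and a positive character.
For an affine Hecke algebra with the Kazhdan-Lusztig basis, special modules
correspond bijectively to those conjugacy classes in the associated complex
reductive group whose eigenvalues are positive real numbers.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

In \cite{KM}, Kildetoft and Mazorchuk attached to each transitive module over a
finite dimensional positively based algebra its {\em special} subquotient, the
composition factor which carries the Perron-Frobenius eigenvalue. Their main
theorem, see \cite[Subsection~9.4]{KM}, says that this factor is determined by
a two-sided cell, called the apex, and that special modules are in bijection
with idempotent two-sided cells. For Weyl groups one recovers the special
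representations of \cite{Lu79}.

Special modules have since been studied for $p$-cells in \cite{Je} and for
Schur algebras in \cite{CLX}. In \cite{Lu18}, Lusztig characterized the special
representations of a Weyl group as the simple modules over the asymptotic ring
which have a basis in which the standard basis elements act by non-negative
matrices, see also \cite{Lu25}. The closest predecessor of the present paper is
\cite[Section~5]{Lu18}. There the characterization is extended to {\em finite}
cells of affine Weyl groups, and one simple module with such a basis is
constructed for each infinite cell. We know of no classification for infinite
cells. The theorem of \cite{KM} cannot hold for them as it stands:
$\R[\mathbb{Z}]$ has one cell and a continuum of positive characters.

We allow the algebra $A$ to have any dimension, and we allow the positive
orthant of a based module to be replaced by any invariant cone. Modules remain
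finite dimensional. The results are the following.
\begin{itemize}
\item For every $A$, two transitive modules have the same special subquotient
if and only if the norms of the basis elements on them agree up to a bounded
factor (Theorem~\ref{thmgrowth}). A simple module is special if and only if no
non-negative combination of basis elements acts on it as $-1$
(Theorem~\ref{thmcrit}). The latter answers the final question of \cite{KM}.
\item If an idempotent two-sided cell has what we call a {\em positive centre}
$R$, then special modules with this apex are in bijection with positive
characters of $R$ (Theorem~\ref{thmclass}). Every finite cell has the positive
centre $\R$, and this case gives back the theorem of \cite{KM}.
\item All cells of an extended affine Weyl group have positive centres. As a
consequence, for each positive value of the parameter, special modules over the
affine Hecke algebra are in bijection with conjugacy classes of elements with
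positive real eigenvalues in a complex reductive group $G$. The same classes
index the simple modules with a non-negative basis over the asymptotic ring
(Theorem~\ref{thmaff}). The modules from \cite[Section~5]{Lu18} account for the
unipotent classes, while each infinite cell carries a continuum of others.
\end{itemize}

Several tools are borrowed. Lemma~\ref{lemnorm} is standard in the theory of
matrices with a common invariant cone, and other tests for the existence of
such a cone are given in \cite{Pr,MP}. Recovering matrix coefficients from
powers of a proximal element, as in Theorem~\ref{thmgrowth}, is a device
familiar from spectral rigidity, see for example \cite{BCLS}. The affine case
relies on Lusztig's theory of cells and on a theorem of Bezrukavnikov and
Ostrik \cite{BO}. A different infinite version of Perron-Frobenius theory,
aimed at growth of tensor powers, is used in \cite{LTV}.

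Section~\ref{s2} fixes the setup and Section~\ref{s3} recalls the
Perron-Frobenius Theorem for cones. Special modules are defined and
characterized in Section~\ref{s4}. Section~\ref{s5} deals with the apex and
Section~\ref{s6} contains the general classification. Affine Hecke algebras are
treated in Section~\ref{s7}.

\section{Positively based algebras: cells and cones}\label{s2}

\subsection{Positive bases and cells}\label{s2.1}

Let $A$ be a unital $\R$-algebra with a basis $\B$ of any cardinality. Denote
by $A_+$ the set of non-negative linear combinations of elements of $\B$. We
call $A$ {\em positively based} if $1\in A_+$ and $A_+A_+\subset A_+$, and we
assume this from now on. The subscript $+$ has the same meaning for any space
with a fixed basis, and $x\leq y$ means that $y-x$ has non-negative
coefficients.

For $b,b'\in\B$, write $b\leq_J b'$ if $b'\leq a_1ba_2$ for some
$a_1,a_2\in A_+$. This is the two-sided preorder of \cite{KM}. Its equivalence
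classes are the {\em two-sided cells}. A cell $\cJ$ is {\em idempotent} if some
element of $\cJ$ occurs in a product of two elements of $\cJ$.

The elements $b\geq_J\cJ$ span a two-sided ideal, and so do the elements
$b>_J\cJ$. The quotient $M=M(\cJ)$ of these ideals is an $A$-$A$-bimodule with
basis $\cJ$. It also inherits a product from $A$. We denote both actions and
this product by a dot. Every $b\not\leq_J\cJ$ annihilates $M$. Since $\cJ$ is a
single cell,
\begin{equation}\label{eqcell}
\text{for $b\in\cJ$ and $m\in M_+$, there is $a'\in A_+$ with }
m\leq a'\cdot b\cdot a'.
\end{equation}

\subsection{Transitive modules}\label{s2.2}

With the exception of $M(\cJ)$, all $A$-modules are real and finite
dimensional. A {\em cone} in a non-zero module $V$ is a closed convex cone $K$
which spans $V$ and satisfies $K\cap -K=0$ and $A_+K\subset K$. We write
$K^*\subset V^*$ for the dual cone. A vector is interior to $K$ if and only if
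all non-zero $\xi\in K^*$ are positive on it, and symmetrically for $K^*$.

The pair $(V,K)$ is {\em transitive} if, for all non-zero $x\in K$ and
$\xi\in K^*$, there is $b\in\B$ with $\xi(bx)>0$. If $K$ is generated by a
basis of $V$, we say that $V$ is {\em positively based}. In that case our
definition agrees with \cite[Subsection~9.1]{KM}.

\begin{lemma}\label{lemmin}
Let $K$ be a cone in $V$ and let $U$ be a submodule of minimal dimension such
that $U\cap K\neq0$. Then $(U,U\cap K)$ is transitive. In particular, a simple
module is transitive with respect to any of its cones.
\end{lemma}

\begin{proof}
For a non-zero $x\in U\cap K$, minimality gives $Ax=U$. Hence $U\cap K$ spans
$U$, and no non-zero functional on $U$ vanishes on $\B x$.
\end{proof}

\subsection{Norms}\label{s2.3}

Choose a norm on each module $V$ and let $\|x\|_V$ be the operator norm of
$x\in A$. For non-negative functions $f,g$ on a set, $f\asymp g$ means that
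$C^{-1}f\leq g\leq Cf$ for some constant $C>0$. Up to $\asymp$, the choice of
the norm is irrelevant.

\begin{lemma}\label{lemnorm}
Let $K$ be a cone in $V$, and let $v$ and $\xi$ be interior points of $K$ and
$K^*$, respectively.
\begin{enumerate}[$($i$)$]
\item\label{n1} A linear operator which preserves $K$ and kills $v$ is zero.
\item\label{n2} We have $\|x\|_V\asymp\xi(xv)$ for $x\in A_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be as in \eqref{n1} and $y\in V$. Then $v\pm\varepsilon y\in K$ for
small $\varepsilon>0$, so $\pm Ty\in K$ and $Ty=0$. Consequently,
$T\mapsto\xi(Tv)$ is positive on the compact set of operators of norm one which
preserve $K$. This gives \eqref{n2}.
\end{proof}

As $\xi(xv)$ is linear in $x$, there is a constant $C$ such that, for
$x=\sum x_bb\in A_+$,
\begin{equation}\label{eqnorm}
\|x\|_V\asymp\sum_b x_b\|b\|_V,\qquad\text{and}\qquad
x\leq y\ \text{ implies }\ \|x\|_V\leq C\|y\|_V.
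\end{equation}

\section{Perron-Frobenius Theorem for cones}\label{s3}

We use the following classical result, applied both to an operator and to its
transpose, see \cite[Chapter~1, Section~3]{BP}.

\begin{theorem}\label{thmpf}
Let $K$ be a closed convex cone which spans a finite dimensional space and
satisfies $K\cap-K=0$. Let $T$ be a linear operator which maps
$K\setminus\{0\}$ to the interior of $K$, and let $\lambda$ be its spectral
radius.
\begin{enumerate}[$($i$)$]
\item The number $\lambda$ is positive and is an algebraically simple
eigenvalue of $T$. All other eigenvalues have smaller absolute value.
\item There are $\lambda$-eigenvectors $v$ of $T$ and $\xi$ of its transpose
which are interior to $K$ and $K^*$, respectively, and satisfy $\xi(v)=1$.
\item The operators $(T/\lambda)^n$ converge to $p:x\mapsto\xi(x)v$.
\end{enumerate}
\end{theorem}

\section{Special modules: definition and basic properties}\label{s4}

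\subsection{Special subquotients}\label{s4.1}

Let $(V,K)$ be transitive. Call $a\in A_+$ a {\em Perron-Frobenius element} if
it maps $K\setminus\{0\}$ to the interior of $K$. Such elements exist. Indeed,
the open conditions $\xi(bx)>0$, where $b\in\B$, cover the compact set of pairs
of unit vectors in $K\times K^*$, so the sum of finitely many $b$ will do. If
$a$ is a Perron-Frobenius element, then so is every $a'\geq a$.

\begin{proposition}\label{propsub}
Let $(V,K)$ be transitive and let $a$ be a Perron-Frobenius element with
spectral radius $\lambda$.
\begin{enumerate}[$($i$)$]
\item\label{p1} Exactly one composition factor $L_V$ of $V$ has $\lambda$ as an
eigenvalue of $a$. It has multiplicity one and does not depend on $a$.
\item\label{p2} The module $L_V$ has a cone, and $\End_A(L_V)=\R$.
\item\label{p3} We have $\|x\|_{L_V}\asymp\|x\|_V$ for $x\in A_+$.
\end{enumerate}
\end{proposition}

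\begin{proof}
Take $v,\xi,p$ from Theorem~\ref{thmpf}. The image of $A$ in $\End_\R(V)$ is
closed, so it contains $p$. Hence each submodule of $V$ either contains $v$ or
lies in $\ker\xi$. Put $U=Av$. All proper submodules of $U$ lie in $\ker\xi$,
so $U$ has a unique simple quotient $L_V$, and $\xi$ descends to it. The image
of $v$ in $L_V$ is a $\lambda$-eigenvector. Since $\xi$ is positive on
$K\setminus\{0\}$, the module $U$ is the smallest submodule which meets
$K\setminus\{0\}$. Therefore $U$ and $L_V$ do not depend on $a$. As $\lambda$
is a simple eigenvalue, claim~\eqref{p1} follows.

The set $\{x\in U\cap K:\xi(x)=1\}$ is compact and convex. Its image in $L_V$
lies in the hyperplane $\xi=1$, so it generates a closed pointed convex cone.
This cone is $A_+$-invariant and hence spans $L_V$. Any endomorphism of $L_V$
preserves the line $pL_V$, so it has a real eigenvalue and is a scalar. This
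proves \eqref{p2}.

Finally, $x\mapsto\xi(xv)$ is a matrix coefficient of $L_V$, and $L_V$ is a
subquotient of $V$. Thus $\xi(xv)\leq C\|x\|_{L_V}\leq C'\|x\|_V$ for suitable
constants, and \eqref{p3} follows from Lemma~\ref{lemnorm}.
\end{proof}

We call $L_V$ the {\em special subquotient} of $V$. A simple module is
{\em special} if it is the special subquotient of some transitive module. By
\eqref{p2}, special modules remain simple over $\C$.

\subsection{Growth is a complete invariant}\label{s4.2}

\begin{theorem}\label{thmgrowth}
Let $V$ and $V'$ be transitive. Let $I$ be a two-sided ideal which is spanned
by a subset of $\B$ and satisfies $IV\neq0$, for example $I=A$. Then
$L_V\cong L_{V'}$ if and only if $\|b\|_V\asymp\|b\|_{V'}$ for $b\in\B\cap I$.
\end{theorem}

\begin{proof}
The ``only if'' part is Proposition~\ref{propsub}\eqref{p3}. For the converse,
the same proposition lets us assume that $V$ and $V'$ are simple. By
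\eqref{eqnorm}, there is $C$ with
\begin{equation}\label{eqcomp}
C^{-1}\|x\|_V\leq\|x\|_{V'}\leq C\|x\|_V\quad\text{ for all }x\in I\cap A_+.
\end{equation}
Choose $b\in\B\cap I$ with $bV\neq0$, so that also $bV'\neq0$. Let $a_0$ be a
Perron-Frobenius element for both modules. By Lemma~\ref{lemnorm}\eqref{n1},
$a=a_0ba_0\in I\cap A_+$ is again a Perron-Frobenius element for both.
Applying \eqref{eqcomp} to the powers of $a$, we see that $a$ has the same
spectral radius on $V$ and $V'$. Rescale $a$ to make it $1$.

Let $v,\xi,p$ and $v',\xi',p'$ be the data from Theorem~\ref{thmpf}, and put
$f(x)=\xi(xv)$ and $f'(x)=\xi'(xv')$. Fix $x\in A_+$ and $k\geq1$. The elements
$(a^nxa^n)^k$ lie in $I\cap A_+$. As $n\to\infty$, their actions converge to
$f(x)^kp$ on $V$ and to $f'(x)^kp'$ on $V'$. Hence
\[
C^{-1}f(x)^k\|p\|\leq f'(x)^k\|p'\|\leq Cf(x)^k\|p\|.
\]
Taking $k$-th roots and letting $k\to\infty$ gives $f(x)=f'(x)$. By linearity,
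$f=f'$. Since $V$ is simple, the annihilator of $v$ is
$\{x\in A:f(Ax)=0\}$, and likewise for $v'$. These annihilators coincide, so
$V\cong V'$.
\end{proof}

In particular, $L_V$ does not depend on the cone in $V$.

\subsection{Which simple modules are special}\label{s4.3}

\begin{theorem}\label{thmcrit}
For a simple $A$-module $L$, the following are equivalent.
\begin{enumerate}[$($i$)$]
\item\label{c1} The module $L$ is special.
\item\label{c2} The module $L$ has a cone.
\item\label{c3} No element of $A_+$ acts on $L$ as $-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{propsub} shows that \eqref{c1} implies \eqref{c2}. The
operator $-1$ preserves no cone, so \eqref{c2} implies \eqref{c3}.

Assume \eqref{c3}. The image $S$ of $A$ in $\End_\R(L)$ is a simple algebra.
Let $S_+$ be the image of $A_+$ and $K$ its closure. The subspace $K\cap-K$ is
stable under multiplication by $\B$ on both sides, so it is an ideal of $S$. If
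it were equal to $S$, then $S_+$ would be a dense convex subset of a finite
dimensional space. This would force $S_+=S$, contrary to \eqref{c3}. So $K$ is
a cone in the left module $S$, which is a direct sum of copies of $L$. By
Lemma~\ref{lemmin}, $S$ has a transitive submodule. Its special subquotient
must be $L$.
\end{proof}

If $\B$ is finite, then \eqref{c3} says that one explicit system of linear
equations has no non-negative solution.

\section{The apex}\label{s5}

We say that a module $V$ has {\em apex} $\cJ$ if, for $b\in\B$, the conditions
$bV\neq0$ and $b\leq_J\cJ$ are equivalent. The following is the version of
\cite[Section~8]{KM} which we need.

\begin{proposition}\label{propapex}
Let $(V,K)$ be transitive and $\Sigma=\{b\in\B:bV\neq0\}$.
\begin{enumerate}[$($i$)$]
\item\label{a1} If $b\leq_Jb'$ and $b'\in\Sigma$, then $b\in\Sigma$.
\item\label{a2} If there is no infinite ascending chain of two-sided cells,
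then $V$ has an apex.
\item\label{a3} If $V$ has apex $\cJ$, then $\cJ$ is idempotent and is the apex
of $L_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim~\eqref{a1} follows from \eqref{eqnorm}. Let $b,b'\in\Sigma$ and let $a$
be a Perron-Frobenius element. Then $ab'K$ contains an interior point of $K$,
so $bab'V\neq0$ by Lemma~\ref{lemnorm}\eqref{n1}. Hence some $b_1$ occurring in
$ab'$ satisfies $bb_1V\neq0$, and some $b_2\in\Sigma$ occurs in $bb_1$. We have
$b_2\geq_Jb$ and $b_2\geq_Jb_1\geq_Jb'$. Thus $\Sigma$ is directed, which gives
\eqref{a2}. If $\cJ$ is the apex and $b,b'\in\cJ$, then $b_1,b_2\in\cJ$, so
$\cJ$ is idempotent. The last assertion follows from
Proposition~\ref{propsub}\eqref{p3}.
\end{proof}

\section{Positive centres and classification of special modules}\label{s6}

\subsection{Positive centres}\label{s6.1}

Let $\cJ$ be a two-sided cell and $M=M(\cJ)$. A {\em positive centre} for $\cJ$
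is a non-zero commutative positively based algebra $R$, together with an
$R$-module structure on $M$, such that the following hold.
\begin{enumerate}
\item[(C1)] The algebra $R$ acts by $A$-$A$-bimodule endomorphisms,
$R_+M_+\subset M_+$, and $M$ is finitely generated over $R$.
\item[(C2)] There are an $R$-linear map $\tau:M\to R$ with
$\tau(M_+)\subset R_+$, an element $\omega\in M_+$ with $\tau(\omega)\geq1$,
and an element $a\in A_+$, such that
\[
m\ \leq\ \tau(m)\omega\ \leq\ a\cdot m\cdot a\qquad\text{for all }m\in M_+.
\]
\end{enumerate}
Informally, (C2) says that every element of the cell is within bounded distance
of the $R_+$-multiples of one fixed element. A {\em positive character} of $R$
is a unital algebra homomorphism $\chi:R\to\R$ which is non-negative on $R_+$.

\subsection{The classification}\label{s6.2}

A module with apex $\cJ$ is annihilated by all $b>_J\cJ$, so $M$ acts on it.

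\begin{theorem}\label{thmclass}
Let $\cJ$ be an idempotent two-sided cell with a positive centre $R$.
\begin{enumerate}[$($i$)$]
\item\label{t1} For each special module $L$ with apex $\cJ$, there is a unique
positive character $\chi_L$ of $R$ such that $rm-\chi_L(r)m$ annihilates $L$
for all $r\in R$ and $m\in M$.
\item\label{t2} We have $\|b\|_L\asymp\chi_L(\tau(b))$ for $b\in\cJ$.
\item\label{t3} The map $L\mapsto\chi_L$ is a bijection from the set of
isomorphism classes of special modules with apex $\cJ$ to the set of positive
characters of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ denote the action on $L$. Since $\End_A(L)=\R$, we have
$\rho(A)=\End_\R(L)$. The non-zero ideal $\rho(M)$ therefore contains
$\rho(m_0)=\mathrm{id}$, for some $m_0\in M$. By (C1),
$(rm)\cdot m'=r(m\cdot m')=m\cdot(rm')$. Taking $m_0$ as one of the two
factors, we get
\[
\rho(rm_0)\rho(m)=\rho(rm)=\rho(m)\rho(rm_0)\qquad\text{for all }m\in M.
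\]
So $\rho(rm_0)$ is a scalar $\chi_L(r)$, and $\rho(rm)=\chi_L(r)\rho(m)$. This
identity determines $\chi_L$ and shows that it is a unital homomorphism. For
$r\in R_+$ and $b\in\cJ$, both $\rho(b)\neq0$ and $\chi_L(r)\rho(b)$ preserve a
cone in $L$. Hence $\chi_L(r)\geq0$, proving \eqref{t1}.

From (C2) and \eqref{eqnorm} we obtain, for $b\in\cJ$,
\[
\|b\|_L\leq C\chi_L(\tau(b))\|\omega\|_L\leq C^2\|a\|_L^2\|b\|_L.
\]
The first inequality forces $\|\omega\|_L\neq0$, so \eqref{t2} follows. Now
Theorem~\ref{thmgrowth}, applied to the ideal spanned by all $b\geq_J\cJ$,
shows that $L\mapsto\chi_L$ is injective.

To prove surjectivity, fix a positive character $\chi$ and put
$f=\chi\circ\tau$. Then $f\geq0$ on $M_+$, $f(\omega)\geq1$ and
$f(rm)=\chi(r)f(m)$. For $b\in\cJ$, choose $a'$ as in \eqref{eqcell} for
$m=\omega$. Then
$\omega\leq a'\cdot b\cdot a'\leq\tau(b)(a'\cdot\omega\cdot a')$, whence
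$1\leq f(b)f(a'\cdot\omega\cdot a')$. Thus
\begin{equation}\label{eqpos}
f(m)>0\quad\text{ for all non-zero }m\in M_+.
\end{equation}

Consider the subbimodule $N=\{m\in M:f(A\cdot m\cdot A)=0\}$ and set
$\overline{M}=M/N$. As $N$ contains $(\ker\chi)M$, condition (C1) shows that
$\overline{M}$ is finite dimensional. Let $K$ be the closure of the image of
$M_+$ in $\overline{M}$. It spans $\overline{M}$ and is stable under $A_+$ on
both sides. The functionals $f(b_1\cdot{}_-\cdot b_2)$, where $b_1,b_2\in\B$,
are non-negative on $K$ and separate the points of $\overline{M}$. Hence
$K\cap-K=0$. The functional $f$ descends to $\overline{M}$, and (C2) gives, by
continuity,
\begin{equation}\label{eqharn}
f(x)\overline{\omega}-x\in K\quad\text{ and }\quad
a\cdot x\cdot a-f(x)\overline{\omega}\in K\quad\text{ for all }x\in K.
\end{equation}
The first relation shows that $f$ is positive on $K\setminus\{0\}$.

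By Lemma~\ref{lemmin}, the left module $\overline{M}$ has a submodule $V$ such
that $(V,V\cap K)$ is transitive. We claim that some $b\in\cJ$ does not
annihilate $V$. Suppose otherwise, and take $b\in\cJ$ and a non-zero
$x\in V\cap K$. Then $b\cdot a\cdot x\cdot a=0$, so the second relation in
\eqref{eqharn} gives $-f(x)\,b\cdot\overline{\omega}\in K$. Hence
$b\cdot\overline{\omega}=0$. The first relation now gives $-b\cdot K\subset K$,
so $b\cdot\overline{M}=0$. In particular, $f(b\cdot b')=0$ for all
$b,b'\in\cJ$. As $\cJ$ is idempotent, this contradicts \eqref{eqpos}.

All $b\not\leq_J\cJ$ annihilate $V$, so $V$ and $L_V$ have apex $\cJ$ by
Proposition~\ref{propapex}. Finally,
$(rm-\chi(r)m)\cdot m'=(r-\chi(r))(m\cdot m')\in N$ for all $m,m'\in M$.
Therefore $\chi_{L_V}=\chi$.
\end{proof}

\subsection{Example: finite cells}\label{s6.3}

\begin{corollary}\label{corfin}
In any positively based algebra, a finite idempotent two-sided cell is the apex
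of exactly one special module. If $\dim A<\infty$, then the apex defines a
bijection between special modules and idempotent two-sided cells.
\end{corollary}

\begin{proof}
Take $R=\R$ and $\omega=\sum_{b\in\cJ}b$, and let $\tau$ be the sum of the
coefficients. By \eqref{eqcell} and finiteness of $\cJ$, there is $a\in A_+$
with $\omega\leq a\cdot b\cdot a$ for all $b\in\cJ$. So $\R$ is a positive
centre. Now apply Theorem~\ref{thmclass} and Proposition~\ref{propapex}.
\end{proof}

In finite dimension, each idempotent cell is the apex of a left cell module,
see \cite[Subsection~8.4]{KM}. Hence our special modules are then exactly those
of \cite{KM}, and Corollary~\ref{corfin} recovers their classification, now for
transitive modules with arbitrary cones.

\section{Special modules over affine Hecke algebras}\label{s7}

\subsection{Cells and the asymptotic ring}\label{s7.1}

Let $G$ be a connected reductive group over $\C$. Let $W$ be the semidirect
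product of its Weyl group and the character lattice of a maximal torus. The
Hecke algebra of $W$ has the Kazhdan-Lusztig basis $\{\uH_w:w\in W\}$,
normalized so that a simple reflection satisfies $\uH_w^2=(v+v^{-1})\uH_w$. Fix
a real number $z>0$ and let $\cH_z$ be the $\R$-algebra obtained by setting
$v=z$. Thus $\cH_1=\R[W]$. We use three known facts.

(H1) (See \cite{Lu85,Lu87}, and \cite[Section~2]{BO} for a summary.) The
structure constants $h_{x,y,w}$ of the Kazhdan-Lusztig basis lie in
$\mathbb{Z}_{\geq0}[v,v^{-1}]$, and there are finitely many two-sided cells.
For each cell $\bc$, there is an integer $\mathbf{a}=\mathbf{a}(\bc)$ with the
following property. If $\gamma_{x,y}^w$ is the coefficient of $v^{\mathbf{a}}$
in $h_{x,y,w}$, then $t_xt_y=\sum_{w\in\bc}\gamma_{x,y}^wt_w$ defines an
associative $\R$-algebra $J_\bc$ with basis $\{t_w:w\in\bc\}$. Its unit
$1_\bc$ is a finite sum of basis elements.

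In particular, $\cH_z$ and $J_\bc$ are positively based, and the cells of
$\cH_z$ do not depend on $z$. The {\em asymptotic ring} is
$J=\bigoplus_\bc J_\bc$. We identify the $\cH_z$-bimodule $M(\bc)$ with $J_\bc$
via $\uH_w\mapsto t_w$. Juxtaposition denotes the product of $J_\bc$, and the
dot denotes the actions of $\cH_z$.

(H2) (See \cite[2.4(d)]{Lu87} and \cite[Subsection~2.3.1]{BKK}.) For
$h\in\cH_z$ and $m,m'\in J_\bc$, we have $(h\cdot m)m'=h\cdot(mm')$.

Applying the anti-automorphisms induced by $w\mapsto w^{-1}$, we also get
$m(m'\cdot h)=(mm')\cdot h$. Consequently, $\phi(h)=h\cdot1_\bc$ defines a
unital homomorphism $\phi:\cH_z\to J_\bc$ which preserves non-negativity, and
\begin{equation}\label{eqphi}
h\cdot m=\phi(h)m,\qquad m\cdot h=m(1_\bc\cdot h).
\end{equation}

(H3) Two-sided cells are in bijection with unipotent classes in $G$, see
\cite[Theorem~4.8]{Lu89}. Let $u$ correspond to $\bc$ and let $F$ be a Levi
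factor of the centralizer $Z_G(u)$. By \cite[Theorem~4 and Subsection~5.1]{BO},
there is a finite dimensional semisimple $\C$-algebra $E$, with a rational
action of $F$, for which the following holds. The category $\mathcal{C}$ of
finite dimensional $F$-equivariant $E$-$E$-bimodules is semisimple, and
$J_\bc\cong\R\otimes K_0(\mathcal{C})$. Here the product is induced by
$\otimes_E$, and the $t_w$ correspond to the simple objects $X_w$.

The statement in \cite{BO} involves the opposite product, which is immaterial
in view of $t_w\mapsto t_{w^{-1}}$. We fix these data for every cell and do not
distinguish between objects of $\mathcal{C}$ and their classes. Unadorned
tensor products of modules are over $\C$.

\subsection{Positive characters of representation rings}\label{s7.2}

Call an element of a complex reductive group {\em positive} if its eigenvalues
on all rational representations are positive real numbers. It suffices to check
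one faithful representation, so the notion is compatible with passing to
reductive subgroups. For a possibly disconnected reductive group $F$, let
$R(F)$ be its real representation ring, that is,
$\R\otimes K_0(\mathrm{Rep}\,F)$, with the basis of irreducible
representations. Put $\chi_s(V)=\tr(s,V)$. For connected groups, statements
close to the next lemma are known, see \cite{LT}.

\begin{lemma}\label{lemchar}
The map $s\mapsto\chi_s$ is a bijection from the set of conjugacy classes of
positive semisimple elements of $F$ to the set of positive characters of
$R(F)$.
\end{lemma}

\begin{proof}
The complexification of $R(F)$ is the algebra $\C[F]^F$ of regular class
functions. Its homomorphisms to $\C$ correspond to closed conjugacy classes,
and these are the semisimple classes, see \cite[Theorem~3.6]{Ri}. It remains to
show that $s$ is positive whenever $\chi_s$ is, the converse being clear.

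Let $x_1,\dots,x_n$ be the eigenvalues of $s$ on a representation $V$, and
write $\prod_i(1+x_it)=\sum_ke_kt^k$. By the dual Jacobi-Trudi formula, each
minor of the matrix $(e_{j-i})_{i,j\geq0}$ is either zero or a skew Schur
polynomial in the $x_i$. It is thus the trace of $s$ on a representation of
$GL(V)$, and hence is non-negative. By the theorem of Aissen, Schoenberg and
Whitney \cite{ASW}, a polynomial $\sum_ke_kt^k$ with $e_0=1$, for which all
these minors are non-negative, has only negative real roots. So all $x_i$ are
positive.
\end{proof}

\subsection{Positive centres for affine cells}\label{s7.3}

Let $\bc$, $F$ and $E$ be as in (H3), and let $R=R(F)$ act on $J_\bc$ by
$X\mapsto V\otimes X$.

\begin{proposition}\label{propcentre}
The basis of $J_\bc$ is a single idempotent cell, and $\bc$ is an idempotent
cell for $\cH_z$. In both cases $R$ is a positive centre, with $\tau(X)$ the
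underlying $F$-module of $X$.
\end{proposition}

\begin{proof}
The action of $R$ preserves non-negativity and commutes with left and right
multiplication in $J_\bc$. By \eqref{eqphi}, it commutes with both actions of
$\cH_z$.

To prove finite generation, put $D=E\otimes E^{\mathrm{op}}$ and send
$X\in\mathcal{C}$ to the function $(g,d)\mapsto\tr(d\circ g,X)$ on $F\times D$.
This gives a $\C[F]^F$-linear map from $\C\otimes_\R J_\bc$ to
$(\C[F]\otimes D^*)^F$. It is injective, because the $X_w$ are pairwise
non-isomorphic simple modules over the skew group algebra $D\rtimes F$ and so
have linearly independent characters. By Hilbert's finiteness theorem,
$\C[F]^F$ is noetherian and the module of covariants $(\C[F]\otimes D^*)^F$ is
finitely generated over it. This proves (C1).

The map $\tau$ is $R$-linear and preserves non-negativity. Let $\omega$ be the
free bimodule $E\otimes E$. The invariant vector $1\otimes1$ shows that
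$\tau(\omega)\geq1$. For $X\in\mathcal{C}$, both $\tau(X)\omega$ and
$\omega X\omega$ are the class of $E\otimes X\otimes E$, with $E$ acting on the
outer factors. This object surjects onto $X$. Since $\mathcal{C}$ is
semisimple,
\begin{equation}\label{eqfree}
m\leq\tau(m)\omega=\omega m\omega\qquad\text{for all }m\in(J_\bc)_+.
\end{equation}
For simple $X$ and $X'$, the representation $\tau(X)^*\otimes\tau(X)$ contains
the trivial one, so \eqref{eqfree} gives
$X'\leq\big(\tau(X')\tau(X)^*\omega\big)X\omega$. Hence $J_\bc$ has a single
cell. It is idempotent as $J_\bc$ is unital, and \eqref{eqfree} is (C2) with
$a=\omega$.

For $\cH_z$, write $\omega=\sum\omega_wt_w$ and put
$a=z^{-\mathbf{a}}\sum\omega_w\uH_w$. By (H1), we have
$h_{x,y,w}(z)\geq z^{\mathbf{a}}\gamma_{x,y}^w$ for $x,y,w\in\bc$. Therefore
$\bc$ is idempotent and
\begin{equation}\label{eqdom}
a\cdot m\geq\omega m\quad\text{ and }\quad m\cdot a\geq m\omega
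\qquad\text{for all }m\in(J_\bc)_+.
\end{equation}
Thus $a\cdot m\cdot a\geq\omega m\omega$, and (C2) follows from \eqref{eqfree}.
\end{proof}

\subsection{Explicit positively based modules}\label{s7.4}

The following construction deforms the one in \cite[4.3 and 5.2]{Lu18}, which
corresponds to $s=1$.

Let $\epsilon_i$, where $i\in Y$, be the primitive central idempotents of $E$.
The group $F$ permutes the finite set $Y$. Let $s\in F$ be positive and
semisimple, with centralizer $Z\subset F$. A permutation matrix with positive
eigenvalues is the identity, so $s$ fixes each $\epsilon_i$. Hence, for
$X\in\mathcal{C}$, we can define
\[
d_j=\tr(s,\epsilon_jE)>0,\qquad
\pi(X)_{ij}=\frac{\tr(s,\epsilon_iX\epsilon_j)}{d_j}\geq0.
\]

\begin{proposition}\label{propmod}
The map $\pi$ is a representation of $J_\bc$ on $\R^Y$, and
$\pi(rm)=\chi_s(r)\pi(m)$. The $Z$-invariant vectors form a simple submodule.
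In its basis of orbit sums, all $t_w$ act by non-negative matrices and $\omega$
acts by a matrix with positive entries.
\end{proposition}

\begin{proof}
Write $\epsilon_jE=\End_\C(U)$. Then $s$ acts on this algebra as conjugation by
some $\sigma\in GL(U)$, and $d_j=\tr(\sigma)\tr(\sigma^{-1})$. For
$X,X'\in\mathcal{C}$, we can write
\[
\epsilon_iX\epsilon_j=P\otimes U^*,\qquad\epsilon_jX'\epsilon_l=U\otimes Q,
\]
where $s$ acts as $s_P\otimes(\sigma^{-1})^*$ and $\sigma\otimes s_Q$,
respectively. The tensor product of these spaces over $E$ is $P\otimes Q$, with
$s$ acting as $s_P\otimes s_Q$. Summing over $j$, we get
\[
\tr\big(s,\epsilon_i(X\otimes_EX')\epsilon_l\big)=\sum_j
\frac{\tr(s,\epsilon_iX\epsilon_j)\tr(s,\epsilon_jX'\epsilon_l)}{d_j}.
\]
So $\pi$ is multiplicative. Directly from the definition, $\pi(E)$ is the
identity, $\pi(V\otimes X)=\chi_s(V)\pi(X)$ and $\pi(\omega)_{ij}=d_i>0$. For
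$g\in Z$, we have $\pi(X)_{gi,gj}=\pi(X)_{ij}$. Therefore $(\R^Y)^Z$ is a
submodule with the stated positivity properties.

It remains to prove simplicity. An $F$-equivariant vector bundle $\mathcal{V}$
on $Y$ defines the object $\bigoplus_i\epsilon_iE\otimes\mathcal{V}_i$ of
$\mathcal{C}$. It acts by the diagonal matrix with entries
$\tr(s,\mathcal{V}_i)$. We claim that these functions of $i$ span the space of
$Z$-invariant functions on $Y$.

Fix $i\in Y$, with stabilizer $F_i$, a reductive group. Bundles supported on
the $F$-orbit of $i$ correspond to representations $V$ of $F_i$, and
$\tr(s,\mathcal{V}_{gi})=\tr(g^{-1}sg,V)$. Two elements $g^{-1}sg$ and
$g'^{-1}sg'$ are conjugate in $F_i$ if and only if $g'\in ZgF_i$, that is, if
and only if $gi$ and $g'i$ lie in the same $Z$-orbit. By Lemma~\ref{lemchar},
different $Z$-orbits therefore give different characters of $R(F_i)$. Different
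characters are linearly independent, and the claim follows.

Thus the image of $J_\bc$ contains the coordinate projections of $(\R^Y)^Z$. It
also contains a matrix with positive entries, so this module is simple.
\end{proof}

\subsection{Classification of special modules}\label{s7.5}

Consider a conjugacy class in $G$ with unipotent part conjugate to $u$. By
\cite{Mo}, every semisimple element of $Z_G(u)$ is conjugate in $Z_G(u)$ to an
element of $F$. Projecting $Z_G(u)$ onto $F$ shows that the latter is unique up
to conjugacy in $F$. So the class has a representative $g=su$, where $s\in F$
is semisimple and unique up to conjugacy in $F$. Moreover, $g$ is positive if
and only if $s$ is.

For positive $g$, denote by $S_g$ the simple module $(\R^Y)^Z$ from
Proposition~\ref{propmod}. We view it as a $J$-module, and as an $\cH_z$-module
via $\phi$.

\begin{theorem}\label{thmaff}
Let $z>0$.
\begin{enumerate}[$($i$)$]
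\item\label{f1} The map $g\mapsto S_g$ is a bijection from the set of positive
conjugacy classes in $G$ to the set of isomorphism classes of special
$J$-modules. A simple $J$-module is special if and only if it has a basis in
which all $t_w$ act by non-negative matrices.
\item\label{f2} The $\cH_z$-module $S_g$ is positively based and transitive.
Denote its special subquotient by $L_g$. The map $g\mapsto L_g$ is a bijection
from the set of positive conjugacy classes in $G$ to the set of isomorphism
classes of special $\cH_z$-modules.
\item\label{f3} For $g=su$ as above, the apex of $L_g$ is the cell $\bc$
attached to $u$, and $\|\uH_w\|_{L_g}\asymp\tr(s,X_w)$ for $w\in\bc$.
\end{enumerate}
\end{theorem}

\begin{proof}
A simple $J$-module is a simple $J_\bc$-module for exactly one $\bc$. By
Theorem~\ref{thmclass}, Proposition~\ref{propcentre} and Lemma~\ref{lemchar},
special $J_\bc$-modules correspond bijectively to classes of positive
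semisimple $s\in F$. By Proposition~\ref{propmod} and Theorem~\ref{thmcrit},
$S_{su}$ is special and its character is $\chi_s$. So every special module is
some $S_g$ and has a non-negative basis. Conversely, such a basis generates a
cone. This proves \eqref{f1}.

There are finitely many cells, so every special $\cH_z$-module has an apex by
Proposition~\ref{propapex}. As above, those with apex $\bc$ correspond
bijectively to classes of positive semisimple $s\in F$. It remains to show that
$L_{su}$ is the module which corresponds to $s$.

Since $\phi$ preserves non-negativity, $S_g$ is positively based over $\cH_z$.
By \eqref{eqdom}, $\phi(a)\geq\omega$. So $a$ acts by a matrix with positive
entries, and $S_g$ is transitive. The element $a$ is supported on $\bc$, while
$\phi(\uH_w)=0$ for $w\not\leq_J\bc$. Hence $S_g$ and $L_g$ have apex $\bc$.

Let $h_0\in\cH_z$ be the sum of those $\uH_w$ for which $t_w$ occurs in
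$1_\bc$. If $h\in\cH_z$ is supported on $\bc$ and has class $m\in M(\bc)$, then
$\phi(h)=h\cdot1_\bc=m\cdot h_0$. Thus $m$ acts on $S_g$ as $\pi(m\cdot h_0)$.
The map $m\mapsto m\cdot h_0$ is $R$-linear, so $rm-\chi_s(r)m$ annihilates
$S_g$ by Proposition~\ref{propmod}. Therefore $\chi_{L_g}=\chi_s$. This proves
\eqref{f2}, and \eqref{f3} follows from Theorem~\ref{thmclass}\eqref{t2}.
\end{proof}

In particular, for $\cH_z$ and $J$, one obtains the same special modules if one
admits only positively based transitive modules, as in \cite{KM}. For $G=GL_n$,
they are indexed by Jordan normal forms with positive eigenvalues.

\begin{corollary}\label{corcont}
A finite two-sided cell of $W$ is the apex of exactly one special
$\cH_z$-module. An infinite one is the apex of a continuum of pairwise
non-isomorphic special $\cH_z$-modules.
\end{corollary}

\begin{proof}
The first claim is a case of Corollary~\ref{corfin}. If $\bc$ is infinite, then
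$\mathcal{C}$ has infinitely many simple objects, so $F$ is infinite and
contains a copy of $\C^*$. The positive real points of this subgroup meet a
continuum of conjugacy classes.
\end{proof}

\subsection{Example: the infinite dihedral group}\label{s7.6}

For $G=PGL_2$, the group $W$ is infinite dihedral, with simple reflections
$s_1$ and $s_2$. The regular unipotent class gives the one-dimensional module
killed by $\uH_{s_1}$ and $\uH_{s_2}$. The other positive classes are
represented by $\mathrm{diag}(q,q^{-1})$, where $q\geq1$. They belong to the
cell $W\setminus\{1\}$, for which one can take $E=\C\oplus\End_\C(\C^2)$. After
rescaling the basis, $S_g$ is given by
\[
\uH_{s_1}\mapsto\begin{pmatrix}z+z^{-1}&q+q^{-1}\\0&0\end{pmatrix},\qquad
\uH_{s_2}\mapsto\begin{pmatrix}0&0\\q+q^{-1}&z+z^{-1}\end{pmatrix}.
\]
If $q\neq z^{\pm1}$, then $L_g=S_g$. Otherwise $L_g$ is the one-dimensional
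module on which both generators act as $z+z^{-1}$.

Two problems are left open. We have not computed $\dim L_g$ in general, and the
example shows that it can depend on $z$. Further, for cells without a positive
centre, Theorems~\ref{thmgrowth} and~\ref{thmcrit} provide a complete invariant
and a criterion, but no parametrization.

\end{document}
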